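# A short proof of the Chas–Sullivan Lie bialgebra theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chas and Sullivan showed that the reduced equivariant homology of the free loop space of an oriented manifold is an involutive Lie bialgebra. We give a short, complete proof for all oriented manifolds. The main observation is that the class of a cycle of loops is determined by its top stratum. All the identities then follow from two orientation signs on the open manifold of pairs of double points.

## 1. Statement and history

Let $M$ be a smooth oriented manifold of dimension $d\ge 1$. It need not be compact or simply connected. If it has boundary, replace it by its interior. Let $S^1=\mathbb R/\mathbb Z$ act on the space $LM$ of continuous loops, identify $M$ with the constant loops, and put
$$\mathbb H=H_*^{S^1}(LM,M;\mathbb Q).$$
(For $d=0$ this group vanishes.) We use the Koszul sign rule. Let $T$ be the transposition on $\mathbb H^{\otimes2}$, let $\rho$ be the cyclic permutation on $\mathbb H^{\otimes 3}$, and put $\epsilon=(-1)^{d+1}$.

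**Theorem** (Chas–Sullivan [CS2]). *For every $n\ge2$ there are operators*
$$c_n:\mathbb H^{\otimes n}\to\mathbb H,\qquad s_n:\mathbb H\to\mathbb H^{\otimes n}$$
*of degree $n+(1-n)d$. On generic families, $c_n$ joins $n$ loops at a common point and $s_n$ splits a loop at an $n$-fold point. The operators $c=c_2$ and $s=s_2$ make $\mathbb H$ an involutive Lie bialgebra with operations of degree $2-d$:*

1. *(symmetry)* $\ cT=\epsilon c$ and $Ts=\epsilon s$;
2. *(Jacobi)* $\ c(c\otimes1)(1+\rho+\rho^2)=0$;
3. *(coJacobi)* $\ (1+\rho+\rho^2)(s\otimes1)s=0$;
4. *(Drinfeld compatibility)* $\ sc=(-1)^d(1+\epsilon T)(c\otimes1)(1\otimes s)(1+\epsilon T)$;
5. *(involutivity)* $\ cs=0$.

### Previous proofs

The case of surfaces goes back to Goldman [Go] and Turaev [Tu]. The operators $c_n$ on unreduced homology come from [CS1].

The only earlier argument I know that covers all oriented manifolds is the original one [CS2], which is written as an outline. It completes the configuration space of each chord diagram by adding strata of three kinds: colliding chords, multiple points with a vanishing derivative, and Fulton–MacPherson strata. It then extends a "constraint normal bundle" over these strata and works with transverse chains modulo degenerate ones. Drummond-Cole, Poirier and Rounds [DPR] construct chain-level operations in detail, but leave the recovery of this Lie bialgebra to future work.

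Two other routes give variants of the theorem, as part of larger results.

- For closed simply connected $M$, Chen, Eshmatov and Gan [CEG] construct an algebraic Lie bialgebra on equivariant homology relative to a point. Naef–Willwacher [NW] and Cieliebak–Volkov [CV] identify such algebraic operations with the geometric ones, using models of configuration spaces or integrals over them.
- For closed $M$ with $d\ge4$, Latschev and Oancea [LO] obtain a Lie bialgebra on another reduced version of equivariant homology, using Floer theory.

### What is new

The contribution is the proof. It needs no added strata, constraint normal bundles, chain models or holomorphic curves, and it quotes only classical topology. It has three ingredients.

- The operators are defined by cap products on arbitrary compact families. They are therefore automatically well defined and composable.
- A cycle is determined by its top stratum (Lemma 2). Degenerate configurations, even those of codimension one, are discarded by a dimension count. We never need to know how strata fit together.
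- One degenerate locus is too large for this count: the locus where the second reconnection undoes the first. A push-off shows that it contributes zero (Lemma 4).

Several ideas are borrowed. The final cancellations are those of [Go, Tu, CS2]. Thom classes were used to define string operations in [CJ, GH], bordism representatives in [Ch], and loops of variable length in [Ir]. Lemma 2 adapts the classical uniqueness argument for fundamental classes of singular spaces [BH].

## 2. Standard facts

All coefficients are rational. For a locally compact separable metrizable space $Y$, let $\bar H_m(Y)$ be its Borel–Moore homology, the dual of the sheaf cohomology $H^m_c(Y)$. References for (F1) and (F2) are [Br], [Iv, Ch. IX] and [Fu, §19.1].

**(F1) Functoriality.** Borel–Moore homology has proper pushforwards, restrictions to open subsets, cross products, and Thom isomorphisms for oriented open disc bundles. These are mutually compatible. An oriented manifold $W$ has a fundamental class $[W]$. For $A\subset Y$ closed there is a natural exact sequence
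$$\bar H_m(A)\to\bar H_m(Y)\to\bar H_m(Y\setminus A)\xrightarrow{\ \partial\ }\bar H_{m-1}(A).$$
A proper surjection whose fibres are acyclic through degree $j$ induces isomorphisms through degree $j$ (Vietoris–Begle).

**(F2) Intersection with the diagonal.** Co-orient the small diagonal $\Delta\subset M^n$ by the differences $x_2-x_1,\dots,x_n-x_1$, and let $\tau$ be its Thom class. For any continuous $e:Y\to M^n$, cap product with $e^*\tau\in H^{(n-1)d}(Y,Y\setminus e^{-1}\Delta)$ gives
$$e^!:\bar H_m(Y)\to\bar H_{m-(n-1)d}(e^{-1}\Delta).$$
This map commutes with proper pushforward, open restriction, and cross product with a class on the right. If $Y$ is an oriented manifold and $e$ is smooth and transverse to $\Delta$, then $e^![Y]=[e^{-1}\Delta]$. In orientations, normal directions come first.

**(F3) Dimension.** Call a subset of a metric space *$m$-thin* if it is covered by countably many locally Lipschitz images of smooth manifolds of dimension less than $m$. Such a set has $m$-dimensional Hausdorff measure zero, hence covering dimension less than $m$ by Szpilrajn's theorem [HW, Ch. VII]. So $\bar H_m(A)=0$ if $A$ is locally compact and $m$-thin.

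**(F4) Comparison with singular homology.** For a pair $(Y,A)$ with $A$ closed, put
$$\check H_*(Y,A)=\operatorname*{colim}_{K\subset Y\text{ compact}}\bar H_*(K\setminus A).$$
This is Čech homology with compact supports. It is homotopy invariant, and it equals singular homology for CW pairs, where finite subcomplexes are cofinal. It therefore equals singular homology for pairs of CW homotopy type, such as pairs of metric ANRs.

**(F5) Thom's theorem** [Th, CF]. The rational singular homology of a pair $(Y,A)$ is spanned by maps $(B,\partial B)\to(Y,A)$ from compact oriented smooth manifolds.

## 3. Cycles and their cores

Embed $M$ in a Euclidean space. Give $LM$ the supremum metric and $X=LM/S^1$ the quotient metric. Let $X^k_0\subset X^k$ be the set of tuples that contain a constant loop.

A **family of $k$ loops** is a compact metrizable space $B$ together with the following data for $i=1,\dots,k$:

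- a Hermitian line bundle $E_i\to B$;
- a continuous function $\ell_i:B\to[0,\infty)$;
- a continuous map $f:C_i\to M$, where $C_i=\{u\in E_i:|u|^2=\ell_i\}$.

We regard the fibre of $C_i$ over $b$ as an oriented circle of *length* $\ell_i(b)$. It is a point if $\ell_i(b)=0$. These lengths are unrelated to the metric of $M$ and serve only to parametrize concatenations. We write $t\cdot p$ for the rotation of $p\in C_i$ by $t\in S^1$. The union of the $k$ fibres over $b$ is the *curve* over $b$.

Let $B^\circ\subset B$ be the open set where all lengths are positive. The loops define a map
$$g:(B,B\setminus B^\circ)\to(X^k,X_0^k).$$
An **$m$-cycle** is a family together with an element $\beta\in\bar H_m(B^\circ)$. Its **class** is $g_*\beta\in\check H_m(X^k,X^k_0)$. We add cycles by taking disjoint unions.

**Lemma 1.**

(a) *There is a natural isomorphism $\check H_*(X^k,X^k_0)\cong\mathbb H^{\otimes k}$.*

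(b) *Suppose that for each family $B$ of $k$ loops we have a linear map $\Phi_B$ from $\bar H_*(B^\circ)$ to a fixed vector space. Suppose that $\Phi_B\phi_*=\Phi_{B'}$ whenever the family $B'$ is pulled back along $\phi:B'\to B$. Then there is a unique linear map on $\mathbb H^{\otimes k}$ that sends the class of each cycle $(B,\beta)$ to $\Phi_B(\beta)$.*

*Proof.* Let $\mathcal L$ be the space of pairs $(\ell,\gamma)\in[0,\infty)\times LM$ such that $\gamma$ is constant if $\ell=0$. Forgetting $\ell$ is an equivariant homotopy equivalence $(\mathcal L,\{0\}\times M)\to(LM,M)$, with inverse $\gamma\mapsto(\operatorname{diam}\gamma(S^1),\gamma)$. Writing $Y_h=Y\times_{S^1}S^\infty$, we get
$$\check H_*\big((\mathcal L_h,M_h)^k\big)\cong\check H_*\big((LM_h,M_h)^k\big)\cong\mathbb H^{\otimes k}.$$
The second isomorphism follows from (F4) and the Künneth formula, applied to the ANR pairs $(LM,M)\times_{S^1}S^{2j+1}$ as $j\to\infty$.

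(a) For compact $K\subset X^k$, let $K_j$ be its preimage in $(LM\times_{S^1}S^{2j+1})^k$. These sets are compact, and they are cofinal among the compact subsets of $(LM_h)^k$. A nonconstant loop has finite stabilizer. So the fibres of $K_j\to K$ over $K\setminus X^k_0$ are products of lens spaces, which are acyclic through degree $2j$. Apply Vietoris–Begle and pass to the colimit.

(b) Every compact subset of $(\mathcal L_h)^k$ carries a tautological family. Every family is pulled back from one of these, by classifying its line bundles. So (b) is the universal property of the colimit defining $\check H_*((\mathcal L_h,M_h)^k)$. ∎

A **core** of an $m$-cycle $(B,\beta)$ is an open subset $W\subset B^\circ$ such that $W$ is an oriented $m$-manifold, $\beta|_W=[W]$, and $g(B^\circ\setminus W)$ is $m$-thin. An *isomorphism* of cores is an orientation-preserving homeomorphism that commutes with the maps to $X^k$.

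**Lemma 2.** *Cycles with isomorphic cores have the same class. In particular, a cycle has class zero if its core has an orientation-reversing self-homeomorphism commuting with $g$.*

*Proof.* Let $(B,\beta)$ and $(B',\beta')$ have isomorphic cores $W$ and $W'$. Consider the compact sets
$$K=g(B)\cup g(B'),\qquad A=g(B\setminus W)\cup g(B'\setminus W')\cup(K\cap X_0^k).$$
The set $A\setminus X^k_0$ is $m$-thin. By (F1) and (F3), the restriction
$$\bar H_m(K\setminus X_0^k)\to\bar H_m(K\setminus A)$$
is injective. It sends $g_*\beta$ to the pushforward of the fundamental class of the open set $g^{-1}(K\setminus A)\subset W$, and similarly for $\beta'$. The isomorphism of cores identifies these two pushforwards. Hence $g_*\beta=g_*\beta'$.

For the last statement, compare $\beta$ with $-\beta$. ∎

## 4. The operators

**Marking a point.** Let $U$ be an open subset of the base of a family. The set $\{|u|^2<\ell_i\}|_U$ is an open disc bundle over $U\cap\{\ell_i>0\}$. Its complement in $\{|u|^2\le\ell_i\}|_U$ is $C_i|_U$. The Thom isomorphism followed by $\partial$ gives
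$$\mathsf m_i:\bar H_m(U\cap\{\ell_i>0\})\to\bar H_{m+1}(C_i|_U).$$
The new class is defined also where $\ell_i=0$. Where $\ell_i>0$, this map takes the fundamental class of an oriented manifold to that of the circle bundle over it, with the fibre direction first. Marking can be iterated, by pulling the family back to $C_i$.

Now let $(B,\beta)$ be a cycle of $k$ loops. In both constructions below we form a compact space $N$ of $n$-tuples of points on the curves, and put
$$e=(f(p_1),\dots,f(p_n)):N\to M^n,\qquad Z=e^{-1}\Delta.$$

**Joining.** Let $N=C_1\times_B\dots\times_BC_n$. Over a point of $Z$, concatenate the first $n$ loops in order at $p_1,\dots,p_n$, adding their lengths. Keep the other loops. This makes $Z$ a family. The class $e^!\mathsf m_1\cdots\mathsf m_n\beta$ is defined wherever the other loops have positive length. Restrict it to $Z^\circ$.

**Splitting.** Let $N=\Sigma\times C_1$, where $\Sigma=\{0=t_1\le t_2\le\dots\le t_n\le1\}$, and put $p_j=t_j\cdot p$ for $p\in C_1$. Orient $\Sigma$ so that $(p_1,\dots,p_n)$ are positive fibre coordinates on $N$. Over a point of $Z$, replace the first loop by its $n$ consecutive arcs starting at $p_1,\dots,p_n$. Close up each arc and let it keep its length. This makes $Z$ a family, and $e^!([\operatorname{int}\Sigma]\times\mathsf m_1\beta)$, taken over $B^\circ$, is a class on $Z^\circ$.

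In both cases the new loops have base points, so we give them trivial line bundles. They vary continuously, because $f$ is uniformly continuous and an arc whose length tends to zero shrinks to a point of $C_i$.

Both constructions change the degree by $n-(n-1)d$. Every step commutes with pushforward along maps of families. So Lemma 1(b) gives well-defined operators: $c_n$ by joining with $k=n$, and $s_n$ by splitting with $k=1$.

Every step also commutes with cross products on the right. Hence, when further loops are present, the constructions induce $c_n\otimes1$ and $s_n\otimes1$. Renumbering the loops induces the signed permutation of tensor factors. Thus, for example, splitting the second of two loops induces $1\otimes s$.

## 5. Generic families

A map $(B,\partial B)\to(LM_h,M_h)$ gives a circle bundle over $B$ with a map to $M$ that is constant on the fibres over $\partial B$. So by (F5), $\mathbb H$ is spanned by cycles $(B,[B^\circ])$ in which $B$ is a compact oriented smooth manifold, the line bundle is smooth, and $\ell$ is a boundary defining function. The space $\{|u|^2=\ell\}$ is then a closed smooth $S^1$-manifold: near its fixed set $\partial B$, it is a disc bundle over $\partial B$.

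Therefore $\mathbb H^{\otimes k}$ is spanned by the classes $[B]$ of products $B=B_1\times\dots\times B_k$ of such cycles. Let $P$ be the disjoint union of the $k$ corresponding closed $S^1$-manifolds. The curve over each $b\in B$ is a union of $k$ orbits in $P$, and all the loops are given by one map $f:P\to M$. A homotopy of $f$ does not change $[B]$. Put
$$r=\dim B,\qquad m=r+4-2d,$$
and write $\dot f,\ddot f$ for derivatives along the circle action.

We make $f$ generic in the usual way. Smooth it, embed $P$ in a Euclidean space, add a small polynomial map to $f$, and project back to $M$. Polynomials of a fixed high degree take arbitrary 2-jets at any $\max(n,4)$ distinct points. By Sard's theorem we may therefore assume that each condition below, imposed on *distinct* points of the curve over $b$, is cut out transversally over each open face of $B$.

The locus $f(p_1)=\dots=f(p_n)$ then has dimension $r+n+(1-n)d$ over $B^\circ$, and smaller dimension over $\partial B$. We also need the following loci.

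| Locus | Condition | Dimension |
|---|---|---|
| $W$ | $f(p)=f(q)$, $f(p')=f(q')$, $b\in B^\circ$ | $m$ |
| $D_1$ | $f(p)=f(q)$, $f(p')=f(q')$, $b\in\partial B$ | $\le m-1$ |
| $D_2$ | $f(p)=f(q)=f(u)$, $b\in B$ | $\le r+3-2d=m-1$ |
| $D_3$ | $f(p)=f(q)$, $\dot f(p)$ and $\dot f(q)$ linearly dependent, $b\in B^\circ$ | $\le r+2-d-(d-1)=m-1$ |
| $D_4$ | $\dot f(p)=\ddot f(p)=0$, $b\in B^\circ$ | $r+1-2d=m-3$ |

Each locus is a finite union of manifolds; we stratify $D_3$ by rank.

On any one of these manifolds, the marked points cut the circles of positive length into arcs. The prescribed coincidences allow these arcs to be reassembled into numbered loops in finitely many ways. Locally, each way defines a Lipschitz map to a power of $X$, because $f$ is smooth and the endpoints and the positive lengths of the arcs vary smoothly. Hence:

> $(*)$ The tuples of loops obtained by reconnecting at configurations in $D_1,\dots,D_4$ form an $m$-thin set.

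The same argument disposes of the $n$-fold points over $\partial B$. Together with (F2), it shows that **the cycles defining $c_n[B]$ and $s_n[B]$ have as cores the transverse loci $f(p_1)=\dots=f(p_n)$ over $B^\circ$.** For $c_n$ there is one point on each circle. For $s_n$ the points lie in cyclic order on one circle.

These loci, with their reconnected loops, are those of Diagrams I and II in [CS2]. By Lemma 2 they determine the operators. So $c_n$ and $s_n$ are the string operators of Chas and Sullivan, with signs fixed by the conventions above. For $d=2$ and $B$ a point, the loci are the signed intersection points that define the Goldman bracket and the Turaev cobracket.

## 6. The core of a composite

A *chord* is an ordered pair $(p,q)$ of points of a curve with $f(p)=f(q)$. Both $c$ and $s$ *reconnect* the curve at a chord:

- the strand entering $q$ continues along the strand leaving $p$, through a *corner* $\kappa_+$;
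- the strand entering $p$ continues along the strand leaving $q$, through a corner $\kappa_-$.

Away from the corners, the new curve is the old curve minus $\{p,q\}$. The two corners coincide only when a circle of length zero is joined to another circle. For $c$, the point $p$ lies on the first input. For $s$, the first output is the loop through $\kappa_+$.

The manifold $W$ consists of ordered pairs of chords with four distinct endpoints. Let $\nu,\nu'$ be the normal directions of its two defining equations, each oriented as in (F2). Orient $W$ by
$$(\nu,\nu',W)=(p,q,p',q',B).\tag{6}$$

Let $O$ be one of the composites
$$c(c\otimes1),\qquad(s\otimes1)s,\qquad(c\otimes1)(1\otimes s),\qquad sc,\qquad cs.$$
Let $W_O$ be the union of those components of $W$ on which reconnecting first at $(p,q)$ and then at $(p',q')$ is an instance of $O$. The twice reconnected curve maps $W_O$ to a power of $X$.

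**Proposition 3.** *For generic $B$, the class $O[B]$ is represented by a cycle with core $W_O$.*

*Proof.* The first operation gives a cycle with base $Z$. Replace $Z$ by the closure of $Z^\circ$; this does not change the class. A chord in $Z$ with $p=q$ is now a limit of chords with distinct endpoints, so
$$p=q\ \Longrightarrow\ \dot f(p)=0.\tag{7}$$

The second operation gives a space $N$ over $Z$, a map $e:N\to M^2$, a family $Y=e^{-1}\Delta$, and a class $\zeta\in\bar H_m(Y^\circ)$. A point of $Y^\circ$ consists of a point of $Z$, with chord $(p,q)$ over some $b\in B$, and a chord $(p',q')$ on the reconnected curve. We have $p'\ne q'$, because all final lengths are positive.

The open subset where $b\in B^\circ$, $p\neq q$, and neither $p'$ nor $q'$ is a corner is $W_O$. Both intersections are transverse there. The orientations are $(\nu,Z)=(p,q,B)$ and $(\nu',W_O)=(p',q',Z)$, which combine to give (6). So $\zeta|_{W_O}=[W_O]$.

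Every other point of $Y^\circ$ falls under one of three cases.

*Case 1: $p\ne q$, and $p',q'$ are not both corners.* If neither is a corner, then $b\in\partial B$ and the configuration lies in $D_1$. If exactly one is a corner, we have a triple point, which lies in $D_2$.

*Case 2: $p=q$, and $p',q'$ are not both corners.* The first operation has split off a circle of length zero, which is a corner. All final lengths are positive, so the second operation joins this circle to another one, at a point $u$ that is not a corner. The final curve is the original one, so $b\in B^\circ$. By (7), the pair $(p,u)$ lies in $D_3$.

*Case 3: $p'$ and $q'$ are the two corners.* This happens only for $sc$ and $cs$. The second reconnection undoes the first, so again $b\in B^\circ$. Let $J$ be the set of such points at which one of the following holds:

- (i) $p\neq q$, and $\dot f(p),\dot f(q)$ are nonzero and not positively proportional;
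- (ii) $p=q$ and $\ddot f(p)\neq0$.

Outside $J$, the configuration lies in $D_3$ or, by (7), in $D_4$.

By $(*)$, the image of $Y^\circ\setminus(W_O\cup J)$ is therefore $m$-thin. Lemma 4 below shows that $J$ is open in $Y$ and that $\zeta|_J=0$. By (F1), $\zeta$ is then the pushforward of a class on $Y^\circ\setminus J$. With this class, the compact family $Y\setminus J$ is a cycle that represents $O[B]$ and has core $W_O$. ∎

The set $J$ has dimension $m+d-2$, so a dimension count cannot remove it. But along $J$ the two reconnected strands touch without crossing, and they can be pushed apart.

**Lemma 4.** *The set $J$ is open in $Y$, and $\zeta|_J=0$.*

*Proof.* We treat the part $J_+$ where $(p',q')=(\kappa_+,\kappa_-)$. The argument for the opposite order is the same. Let $Z'\subset Z$ be the set of points over $B^\circ$ that satisfy (i) or (ii). Then $J_+$ is the image of a section of $N\to Z$ over $Z'$.

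*Step 1: a separating direction.* At a point of type (i), put
$$v=\dot f(p),\qquad w=\dot f(q),\qquad\xi=\frac v{|v|}-\frac w{|w|}\in T_{f(p)}M.$$
Then $\langle\xi,v\rangle>0>\langle\xi,w\rangle$.

Near a point of type (ii) we have $q=t\cdot p$ with $|t|$ small. Either $t\ge0$ throughout or $t\le0$ throughout, according to which end of $\Sigma=[0,1]$ we are near. Since $f(p)=f(q)$, Taylor's formula gives
$$v=-\tfrac t2\ddot f(p)+O(t^2),\qquad w=\tfrac t2\ddot f(p)+O(t^2).$$
So $Z'$ is open, and $\xi$ extends to a continuous nowhere zero field of tangent vectors over $Z'$. At a point of type (ii), its value is $-2\ddot f(p)/|\ddot f(p)|$ if $t\ge0$ nearby, and the negative of this if $t\le0$ nearby.

*Step 2: the strands lie on opposite sides.* For $z\in Z'$ define $h=h_z:M\to\mathbb R$ by $h(y)=\langle\xi,y-f(p)\rangle$. We claim that on a small open neighbourhood $V$ of $J_+$ in $N$,
$$h(f(p'))\ \ge\ 0\ \ge\ h(f(q')),\tag{8}$$
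with equality on the left only if $p'=\kappa_+$, and on the right only if $q'=\kappa_-$.

Near a point of type (i), $h\circ f$ increases strictly through $0$ at $p$ and decreases strictly through $0$ at $q$. It is therefore positive just before $q$ and just after $p$, which is the strand through $\kappa_+$. Likewise it is negative on the strand through $\kappa_-$, except at the corner.

Near a point of type (ii) with $t\ge0$, the function $h\circ f$ is strictly concave on an arc around $p$ and $q$. It vanishes at $p$ and $q$, and by (7) it has a double zero if $p=q$. So it is positive between $p$ and $q$ and negative outside. The arc between them is the small loop through $\kappa_+$, and the rest is the strand through $\kappa_-$. For $t\le0$ the function is strictly convex and the small loop passes through $\kappa_-$, which gives the same inequalities.

In each case we used a strict inequality on a first or second derivative. Such an inequality holds on arcs whose size is locally uniform in $z$. This proves (8). In particular $V\cap Y=J_+$, so $J_+$ is open in $Y$.

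*Step 3: the push-off.* Choose a smooth compactly supported function $\chi\ge0$ on $M$ that is positive on $f(P)$. Let $\phi_\lambda$ be the flow of $\chi\nabla h_z$ on $M$. It depends continuously on $z$ and never decreases $h$. It strictly increases $h$ at $f(p)$, where $\nabla h=\xi\ne0$. So (8) gives
$$h(\phi_\lambda f(p'))>0\ge h(f(q'))\qquad\text{on }V,\text{ for all }\lambda>0.$$
Thus $(\phi_\lambda f(p'),f(q'))$, for $0\le\lambda\le1$, is a homotopy of maps of pairs
$$(V,V\setminus J_+)\to(M^2,M^2\setminus\Delta)$$
from $e$ to a map that misses $\Delta$. Hence $e^*\tau=0$ in $H^d(V,V\setminus J_+)$. By (F2), $\zeta|_{J_+}$ is a cap product with this class, so it vanishes. ∎

## 7. The identities

It suffices to check each identity on a generic $[B]$. By Proposition 3 and Lemma 2, we only have to compare cores. Two signs can be read off from (6).

- **Reversing a chord** swaps two coordinates and negates a normal space of dimension $d$. It multiplies the orientation by $\epsilon$.
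- **Exchanging the two chords** permutes the four coordinates evenly and swaps $\nu$ with $\nu'$. It multiplies the orientation by $(-1)^d$.

Neither move changes the reconnected curve, apart from the numbering of its loops. Since $(-1)^d\epsilon=-1$, the map
$$R(p,q,p',q')=(p',q',q,p)$$
**reverses orientation in every dimension.**

**Symmetry.** In the cores of $c[B]$ and $s[B]$, reversing the chord has sign $\epsilon$. It swaps the inputs of $c$ and the outputs of $s$. This proves (1).

**Jacobi.** Say that a chord has type $ij$ if it runs from input $i$ to input $j$. The core of $c(c\otimes1)[B]$ consists of the pairs of chords of types $(12,13)$ and $(12,23)$. So the core of the cyclic sum consists of the types
$$(ij,ik)\quad\text{and}\quad(ij,jk),\qquad ijk\in\{123,231,312\}.$$
The map $R$ takes type $(ij,jk)$ onto type $(jk,ji)$. It thus matches the three pieces of the second kind with the three pieces of the first kind, reversing orientation. Lemma 2 gives (2).

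**CoJacobi.** The core of the cyclic sum consists of pairs of unlinked chords on one circle, together with a numbering of the three outputs. Now say that a chord has type $ij$ if the strands leaving its first and second endpoints belong to outputs $i$ and $j$. The core of $(s\otimes1)s[B]$ consists of the types $(13,12)$ and $(23,12)$. So the core of the cyclic sum consists of the types
$$(ik,ij)\quad\text{and}\quad(jk,ij),\qquad ijk\in\{123,231,312\}.$$
With the numbering of outputs kept fixed, $R$ takes type $(ik,ij)$ onto type $(ij,ki)$. It thus matches the pieces of the first kind with those of the second, reversing orientation. This proves (3).

**Drinfeld compatibility.** In the core of $sc[B]$, the point $p$ lies on circle 1, the point $q$ lies on circle 2, and $p',q'$ may lie on either circle.

Suppose first that $p'$ and $q'$ lie on different circles. The map $R$ takes the piece with $p'$ on circle 1 onto the piece with $p'$ on circle 2. It preserves the numbering of outputs: for both $(p,q,p',q')$ and its image, the first output consists of the arc from $p'$ to $p$ and the arc from $q$ to $q'$. So these two pieces cancel.

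Otherwise $p'$ and $q'$ cut one circle into two arcs, one of which contains an endpoint of the first chord. There are four pieces, according to the circle and the arc. Consider the piece where the circle is circle 2 and $q$ lies on the arc from $p'$ to $q'$. Exchanging the chords identifies it with the core of
$$(-1)^d(c\otimes1)(1\otimes s)[B].$$
Passing to the other arc amounts to reversing $(p',q')$ and swapping the outputs, which gives a factor $\epsilon T$ on the left. Passing to the other circle amounts to reversing $(p,q)$ and swapping the inputs, which gives a factor $\epsilon T$ on the right.

The four pieces are therefore the cores of the four terms on the right of (4). So the difference of the two sides has a core whose pieces cancel in pairs, and Lemma 2 gives (4).

**Involutivity.** The core of $cs[B]$ consists of the pairs of chords on one circle whose endpoints are in the cyclic order $p,p',q,q'$. The map $R$ takes this manifold to itself, preserves the output loop, and reverses orientation. This proves (5) and completes the proof of the theorem. ∎
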